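\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theo1}{Theorem \ref{polytopal}}
\newtheorem*{theo2}{Theorem \ref{count}}

\newcommand{\gin}{\mathrm{gin}}
\newcommand{\aru}[1]{R_{[{#1}]}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Weighted order ideals and simplicial polytopes]
{Weighted order ideals and generic initial ideals of simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai characterized the generic initial ideals of simplicial $d$-polytopes
for $d\leq 5$, and observed that for $d \geq 6$ most of the ideals
allowed by the strong Lefschetz property do not come from polytopes.
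In the present paper we prove that a squeezed sphere is polytopal whenever
its order ideal is defined by a bound on an additive cost,
where the cost of a variable may depend on its position in a monomial.
This contains the theorems of Billera--Lee and of Pfeifle,
and extends the former from the lexicographic order to every term order.
We deduce that, for $d\geq 6$ and $n \gg 0$, simplicial $d$-polytopes with $n$
vertices have $2^{\Theta(d^2 n\log n)}$ distinct generic initial ideals.
An application to graded Betti numbers is also given.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic $0$ and $\aru n=K[x_1,\dots,x_n]$.
Generic initial ideals are taken with respect to the degree reverse
lexicographic order with $x_1>\cdots>x_n$.
Whenever a monomial is written as $x_{i_1}\cdots x_{i_r}$,
it is understood that $i_1\leq\cdots\leq i_r$, and
$x_{i_1}\cdots x_{i_r}\prec x_{j_1}\cdots x_{j_r}$ means that $i_s\leq j_s$ for all $s$.
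A \emph{shifted order ideal} in $\aru m$ is a finite set $U$ of monomials which
contains $1,x_1,\dots,x_m$, is closed under taking divisors,
and contains $v$ whenever $u\in U$ and $u\prec v$.

If $\Gamma$ is the boundary complex of a simplicial $d$-polytope on
$[n]=\{1,\dots,n\}$ and $I_\Gamma$ is its Stanley--Reisner ideal, then
\[
U(\Gamma)=\{u\in\aru{n-d-1}: u \mbox{ is a monomial and } u\notin\gin(I_\Gamma)\}
\]
is a shifted order ideal of degree at most $\lfloor\frac d2\rfloor$.
It determines $\gin(I_\Gamma)$, and it has $g_i(\Gamma)$ elements of degree $i$
(see \cite[\S 3]{M}).
The $g$-theorem tells us which numbers $g_i(\Gamma)$ occur.
The finer problem is to decide which sets $U(\Gamma)$ occur.

For spheres there is no obstruction.
Kalai \cite{K} attached to each such $U$ a squeezed sphere $S_d(U)$,
and Murai \cite{M} proved Kalai's conjecture that $U(S_d(U))=U$.
For polytopes the situation is different.
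Billera and Lee \cite{BL} showed that $S_d(U)$ is polytopal if $U$ is lexicographic.
Pfeifle \cite{P} showed that all squeezed $3$-spheres are polytopal, and
Murai used his proof to realize every $U$ when $d\leq 5$.
If $d\geq 6$, however, there are $2^{\Omega(n^{\lfloor d/2\rfloor-1})}$ shifted order
ideals and only $2^{O(n\log n)}$ polytopes (\cite{K,GP}, \cite[\S 6]{M}).
It is then natural to look for a large class of order ideals that can be
realized in all dimensions, and to ask how many can be realized altogether.

Let $\gamma_1,\dots,\gamma_k:[m]\to\RR_{\geq0}$ be nonincreasing functions.
The \emph{cost} of a monomial $u=x_{i_1}\cdots x_{i_r}$ of degree $r\leq k$ is
\[
\gamma(u)=\gamma_1(i_1)+\gamma_2(i_2)+\cdots+\gamma_r(i_r).
\]
A \emph{weighted order ideal} is a set of monomials of the form
\begin{equation}\label{def}
U=\{u\in\aru m:\deg(u)\leq k,\ \gamma(u)<c\},\qquad\mbox{where } c>\gamma_1(1).
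\end{equation}
The $k$ functions $\gamma_s$ need not be related to each other,
and this freedom is essential in what follows.
Our first result is the following.

\begin{theo1}
Let $n>d\geq 2$.
If $U\subset\aru{n-d-1}$ is a weighted order ideal of degree at most
$\lfloor\frac{d+1}2\rfloor$, then $S_d(U)$ is the boundary complex of a simplicial $d$-polytope.
\end{theo1}

The three realization results mentioned above are special cases.
Moreover, the lexicographic order in the Billera--Lee theorem
may be replaced by any term order (Corollary \ref{termorder}).

Write $N(d,n)$ for the number of distinct ideals $\gin(I_\Gamma)$, where $\Gamma$ runs over the
boundary complexes of simplicial $d$-polytopes on $[n]$.
Weighted order ideals are numerous enough to determine the order of magnitude of
$\log N(d,n)$, in $d$ as well as in $n$.

\begin{theo2}
Fix $d\geq 6$. Then, as $n\to\infty$,
\[
\Big(\big(\lfloor\tfrac d2\rfloor-2\big)^2-o(1)\Big)\,n\log n
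\ \leq\ \log N(d,n)\ \leq\ d(d+1)\,n\log n .
\]
\end{theo2}

The upper bound is the Goodman--Pollack bound for the number of all simplicial polytopes.
Thus, up to an absolute constant in the exponent, polytopes have as many generic initial
ideals as their number permits.
These results fall short of a characterization of the ideals which occur for $d\geq6$,
and we have no explicit example of one which does not occur.

We indicate the origin of the methods.
As in \cite{BL} and \cite{P}, we find a point which lies beyond a prescribed set of facets of a
cyclic polytope.
The difference is that the vertices are not taken on the moment curve.
They are the columns of a totally positive matrix in which each row is
tuned separately, and we estimate its minors by the standard Monge argument of tropical
total positivity (see \cite{GN}).
For Bier spheres, a polytopality theorem under a threshold condition was proved in \cite{JTZ}.
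Our count adapts the classical lower bound for the number of threshold functions \cite{Mu}.

The plan of the paper is as follows.
In \S 1 we give examples of weighted order ideals.
Theorem \ref{polytopal} is proved in \S 2 and Theorem \ref{count} in \S 3.
In \S 4 we show that if $U$ contains all monomials below its top degree,
then $S_d(U)$ has the graded Betti numbers of a polytope.

\section{weighted order ideals}

Throughout this section $m\geq1$.

\begin{lemma}\label{shifted}
Every weighted order ideal is a shifted order ideal.
\end{lemma}

\begin{proof}
Let $U$ be as in (\ref{def}).
Since $c>\gamma_1(1)$, it contains $1,x_1,\dots,x_m$.
Since each $\gamma_s$ is nonincreasing, $u\prec v$ implies $\gamma(v)\leq\gamma(u)$.
Let $u=x_{i_1}\cdots x_{i_r}\in U$.
Then $u/x_{i_r}\in U$ because $\gamma_r\geq0$.
As $u/x_{i_r}\prec u/x_{i_s}$, we get $u/x_{i_s}\in U$ for every $s$.
\end{proof}

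The data in (\ref{def}) can be adjusted in two ways without changing $U$.
First, $k$ may be replaced by any integer which is at least the maximal degree in $U$:
we discard the superfluous functions, or we add functions with constant value $c$.
Second, after decreasing $c$ slightly, we may assume that no monomial has cost exactly $c$.

Let $<$ be a term order with $x_1>\cdots>x_m$.
We call a shifted order ideal $U$ a \emph{segment} for $<$ if
$u\in U$, $v<u$ and $\deg(v)=\deg(u)$ imply $v\in U$.

\begin{proposition}\label{examples}
The following sets are weighted order ideals in $\aru m$.
\begin{itemize}
\item[(i)] Every shifted order ideal of degree at most $2$.
\item[(ii)] Every segment for a term order.
\item[(iii)] The set of all monomials of degree less than $k$ together with all monomials
$x_{i_1}\cdots x_{i_k}$ such that $w_1(i_1)+\cdots+w_k(i_k)>b$,
where $k\geq2$, $b\in\RR$ and $w_1,\dots,w_k:[m]\to\RR$ are nondecreasing.
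\end{itemize}
\end{proposition}

\begin{proof}
(i)
Let $\phi(i)$ be the least $j\in[m]$ such that the product of $x_i$ and $x_j$ lies in $U$,
and let $\phi(i)=m+1$ if there is no such $j$.
Since $U$ is shifted, $\phi$ is nonincreasing, and this product lies in $U$ if and only if
$j\geq\phi(i)$.
Hence we may take $\gamma_1=\phi$, $\gamma_2(j)=m+1-j$ and $c=m+2$.
\medskip

(ii)
Let $k$ be the maximal degree in $U$.
On a finite set of monomials, a term order is induced by a weight (\cite[\S 3.1]{HH}).
So there are real numbers $w(1)>\cdots>w(m)$ such that, for monomials of the same degree
$r\leq k$, one has $v<u$ if and only if $w(v)<w(u)$,
where $w(x_{i_1}\cdots x_{i_r})=\sum_s w(i_s)$.
Subtracting a constant, we may assume that $w(m)=0$.

Fix $c>kw(1)$.
For $1\leq r\leq k$, let $b_r$ be the least weight of a monomial of degree $r$ outside $U$,
and let $b_r=c$ if there is no such monomial.
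A monomial $u$ of degree $r$ belongs to $U$ if and only if $w(u)<b_r$.
If $u\notin U$, then $ux_m\notin U$ and $w(ux_m)=w(u)$.
Therefore $c=b_1\geq b_2\geq\cdots\geq b_k$.
Put $\gamma_1=w$ and $\gamma_s=w+b_{s-1}-b_s$ for $2\leq s\leq k$.
These functions are nonnegative and nonincreasing, and
$\gamma(u)=w(u)+c-b_r$ for $u$ of degree $r\geq1$.
Thus $\gamma(u)<c$ if and only if $u\in U$.
\medskip

(iii)
Put $\gamma_s=C-w_s$ and $c=kC-b$.
In degree $k$, the inequality $\gamma(u)<c$ is the given one.
If $C$ is large, then all $\gamma_s$ are nonnegative and every monomial of degree
less than $k$ has cost less than $c$.
\end{proof}

\begin{exam}
Let $m=3$, and let $U$ be any shifted order ideal of degree at most $k$ which contains all
monomials of degree less than $k$, where $k\geq2$.
Write the monomials of degree $k$ as $u_{a,e}=x_1^ax_2^{e-a}x_3^{k-e}$ with $0\leq a\leq e\leq k$.
Let $\psi(a)$ be the largest $e$ with $u_{a,e}\in U$, or $-1$ if there is none.
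Then $\psi$ is nonincreasing, and $u_{a,e}\in U$ if and only if $e\leq\psi(a)$.
For the weights
\[
w_s(1)=-1+\psi(s)-\psi(s-1),\qquad w_s(2)=-1,\qquad w_s(3)=0,
\]
the monomial $u_{a,e}$ has total weight $\psi(a)-e-\psi(0)$.
Hence $U$ is weighted by Proposition \ref{examples} (iii).

Such a set need not be a segment.
For $k=4$, let $U$ omit exactly those $u$ of degree $4$ with $u\prec x_1^2x_3^2$ or $u\prec x_2^4$.
Then $x_1x_2^2x_3\in U$, although its square is the product of the
omitted monomials $x_1^2x_3^2$ and $x_2^4$.
\end{exam}

\section{polytopal squeezed spheres}

Fix $n>d\geq2$, and put $m=n-d-1$.
We use the description of squeezed spheres in \cite[\S 2]{M}.
For a monomial $u=x_{i_1}\cdots x_{i_r}\in\aru m$ with $2r\leq d+1$,
let $F_d(u)=\{f_1<\cdots<f_{d+1}\}\subset[n]$ be given by
\begin{equation}\label{facet}
\begin{split}
&f_{2s-1}=i_s+2s-2,\quad f_{2s}=i_s+2s-1\quad\mbox{for } 1\leq s\leq r,\\
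&f_t=m+t\quad\mbox{for } 2r<t\leq d+1.
\end{split}
\end{equation}
If $U\subset\aru m$ is a shifted order ideal of degree at most $\lfloor\frac{d+1}2\rfloor$,
then the sets $F_d(u)$ with $u\in U$ are the facets of a $d$-ball $B_d(U)$.
The squeezed sphere $S_d(U)$ is its boundary.
In other words, the facets of $S_d(U)$ are the $d$-subsets of $[n]$ which lie in
exactly one $F_d(u)$ with $u\in U$.

The following lemma supplies our cyclic polytopes.

\begin{lemma}\label{minor}
Let $W_1,\dots,W_{d+1}:[n]\to\RR$ be strictly increasing functions.
Put $E_0=0$ and $E_t=W_1+\cdots+W_t$.
Consider the matrix $\big(T^{E_t(v)}\big)$ with rows $0\leq t\leq d+1$ and columns $v\in[n]$.
Then, as $T\to\infty$, its minor with rows $t_1<\cdots<t_l$ and columns $v_1<\cdots<v_l$ equals
\[
(1+o(1))\,T^{E_{t_1}(v_1)+\cdots+E_{t_l}(v_l)}.
\]
\end{lemma}

\begin{proof}
For $t<t'$ the function $E_{t'}-E_t$ is strictly increasing.
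Hence $E_t(v)+E_{t'}(v')>E_t(v')+E_{t'}(v)$ whenever $v<v'$.
In the expansion of the minor as a sum over permutations,
exchanging the two entries of an inversion therefore increases the exponent of $T$ strictly.
So the identity permutation is the only one with the largest exponent.
\end{proof}

Let $\mathcal C\subset\RR^{d+2}$ be the cone over a simplicial $(d+1)$-polytope.
A vector $z$ is \emph{beneath} a facet of $\mathcal C$ if it lies strictly on the same side of
the span of this facet as the interior of $\mathcal C$,
and \emph{beyond} the facet if it lies strictly on the other side.
We need a familiar fact in the following form.

\begin{lemma}\label{shadow}
Suppose that $z$ is beyond at least one facet of $\mathcal C$, beneath at least one facet,
and in the span of no facet.
Then the ridges of $\mathcal C$ which lie in one facet of each kind generate
the boundary complex of a simplicial $d$-polytope.
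\end{lemma}

\begin{proof}
The dual cone of $\mathcal C$ is the cone over a simple $(d+1)$-polytope $Q$,
whose vertices and edges correspond to the facets and ridges of $\mathcal C$.
The hyperplane $z^\perp$ contains no vertex of $Q$ and has vertices of $Q$ on both sides.
Hence $Q\cap z^\perp$ is a simple $d$-polytope.
Its nonempty faces correspond to the faces of $Q$ which contain an edge crossing $z^\perp$.
The dual of $Q\cap z^\perp$ is the required polytope.
\end{proof}

\begin{theorem}\label{polytopal}
Let $n>d\geq 2$.
If $U\subset\aru{n-d-1}$ is a weighted order ideal of degree at most
$\lfloor\frac{d+1}2\rfloor$, then $S_d(U)$ is the boundary complex of a simplicial $d$-polytope.
\end{theorem}

\begin{proof}
We may assume that $m\geq1$, since otherwise $S_d(U)$ is the boundary of a simplex.
By the remarks after Lemma \ref{shifted}, we may also assume that $U$ is given by (\ref{def}) with
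$k=\lfloor\frac{d+1}2\rfloor$, and that no monomial has cost $c$.
Choose $\varepsilon>0$ such that
\begin{equation}\label{eps}
\gamma(u)+\varepsilon(d+1)n<c\qquad\mbox{for all } u\in U.
\end{equation}
Extend each $\gamma_s$ to a nonincreasing function on $\mathbb Z$ by setting
$\gamma_s(i)=\gamma_s(1)$ for $i<1$ and $\gamma_s(i)=0$ for $i>m$.
For $1\leq t\leq d+1$ and $v\in[n]$, define
\[
W_t(v)=
\begin{cases}
\varepsilon v, & \mbox{if $t$ is odd},\\
\varepsilon v-\gamma_s(v-2s+1), & \mbox{if } t=2s.
\end{cases}
\]
These functions are strictly increasing.
Let $p_1,\dots,p_n\in\RR^{d+2}$ be the columns of the matrix of Lemma \ref{minor},
where $T$ is sufficiently large, and let $\mathcal C$ be the cone which they generate.
Put $e_0=(1,0,\dots,0)$ and
\[
z=p_1+\cdots+p_n-T^ce_0.
\]

First, we determine the facets of $\mathcal C$.
Each $p_v$ has first coordinate $1$, and all maximal minors are positive by Lemma \ref{minor}.
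So $\mathcal C$ is the cone over a simplicial $(d+1)$-polytope.
For $F=\{f_1<\cdots<f_{d+1}\}\subset[n]$ and $y\in\RR^{d+2}$, write
$[y,F]=\det(y,p_{f_1},\dots,p_{f_{d+1}})$.
If $v\notin F$, then the sign of $[p_v,F]$ is $(-1)^{l(v)}$, where
$l(v)=|\{f\in F:f<v\}|$.
Hence $F$ spans a facet if and only if the numbers $l(v)$ with $v\notin F$ are all even or all odd.
We call the facet \emph{even} or \emph{odd} accordingly.
An odd facet exists: take $[d+1]$ if $d$ is even, and $[d]\cup\{n\}$ if $d$ is odd.

The even facets are exactly the sets $F_d(u)$ with $\deg(u)\leq k$.
Indeed, these sets are even by (\ref{facet}).
Conversely, let $F$ be even, let $v$ be the largest element of $[n]\setminus F$,
and write $l(v)=2r$.
Then $v=m+2r$, and the elements of $F$ below $v$ form $r$ disjoint pairs of consecutive integers.
Thus $F$ has the form (\ref{facet}).
\medskip

Second, we locate $z$.
For a facet $F$, put $b(F)=\sum_{t=1}^{d+1}E_t(f_t)$.
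Lemma \ref{minor} gives $[e_0,F]=(1+o(1))T^{b(F)}$, and so
\begin{equation}\label{z}
[z,F]=\sum_{v\notin F}[p_v,F]-(1+o(1))\,T^{b(F)+c}.
\end{equation}
If $F$ is odd, then all terms on the right are negative.
Hence $[z,F]$ has the same sign as the numbers $[p_v,F]$, and $z$ is beneath $F$.

Now let $F=F_d(u)$ with $u=x_{i_1}\cdots x_{i_r}$, and let $v\notin F$.
Then $l(v)=2s$ for some $s\leq r$.
By Lemma \ref{minor} we have $[p_v,F]=(1+o(1))T^{a(v)}$, where
\begin{align*}
a(v)&=\sum_{t\leq2s}E_{t-1}(f_t)+E_{2s}(v)+\sum_{t>2s}E_t(f_t)\\
&=b(F)+\sum_{t\leq2s}\big(W_t(v)-W_t(f_t)\big)\\
&=b(F)+\sum_{j=1}^{s}\big(\gamma_j(i_j)-\gamma_j(v-2j+1)\big)+\varepsilon\sum_{t\leq2s}(v-f_t).
\end{align*}
In the last step we used $f_{2j}-2j+1=i_j$.
Since all $\gamma_j$ are nonnegative,
\begin{equation}\label{upper}
a(v)\leq b(F)+\gamma(u)+\varepsilon(d+1)n\qquad\mbox{for all } v\notin F.
\end{equation}
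For $v=m+2r$, which is not in $F$, we have $s=r$ and $v-2j+1>m$ for all $j\leq r$.
Therefore
\begin{equation}\label{lower}
a(m+2r)\geq b(F)+\gamma(u).
\end{equation}

If $u\in U$, then (\ref{eps}) and (\ref{upper}) show that the last term of (\ref{z}) dominates.
Thus $[z,F]<0$, and $z$ is beyond $F$.
If $u\notin U$, then $\gamma(u)>c$.
All $[p_v,F]$ with $v\notin F$ are positive, so (\ref{lower}) gives $[z,F]>0$, and $z$ is beneath $F$.
\medskip

We have shown that $z$ is beyond the facets $F_d(u)$ with $u\in U$
and beneath all the remaining facets of $\mathcal C$.
The complex described in Lemma \ref{shadow} is therefore $S_d(U)$.
\end{proof}

To pass from spheres to ideals we use Murai's theorem.

\begin{lemma}[{\cite[Theorem 4.2]{M}}]\label{murai}
If $U\subset\aru{n-d-1}$ is a shifted order ideal of degree at most $\lfloor\frac d2\rfloor$,
then $U(S_d(U))=U$.
\end{lemma}

Theorem \ref{polytopal}, Lemma \ref{murai} and Proposition \ref{examples} (ii) now give the following.

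\begin{cor}\label{termorder}
Every weighted order ideal $U\subset\aru{n-d-1}$ of degree at most $\lfloor\frac d2\rfloor$
equals $U(\Gamma)$ for the boundary complex $\Gamma$ of a simplicial $d$-polytope on $[n]$.
In particular, this holds if $U$ is a segment for some term order.
\end{cor}

For the lexicographic order this is the construction of Billera and Lee \cite{BL}.
By Proposition \ref{examples} (i), Theorem \ref{polytopal} also shows that $S_d(U)$ is polytopal
whenever $U$ has degree at most $2$.
The case $d=4$ is Pfeifle's theorem \cite{P}, and the case $d=5$ is \cite[Lemma 6.1]{M}.

\section{the number of generic initial ideals of simplicial polytopes}

We count weighted order ideals by fixing a small proportion of the numbers $w_s(i)$ in
Proposition \ref{examples} (iii), in such a way that each of the others
controls a large set of monomials on its own.

\begin{lemma}\label{many}
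Fix $k\geq3$.
As $m\to\infty$, the number of weighted order ideals in $\aru m$ of degree at most $k$ is at least
$m^{((k-2)^2-o(1))m}$.
\end{lemma}

\begin{proof}
Fix an integer $q\geq6$, and put $L=4kq$ and $h=\lfloor m/q\rfloor$.
We assume that $m$ is large compared with $k$ and $q$.
Let $\bar\imath\in\{0,\dots,L-1\}$ denote the residue of $i$ modulo $L$, and define
\[
a_1(i)=Li+\bar\imath,\qquad a_s(i)=i\ \ \mbox{for } 1<s<k,\qquad a_k(i)=Li.
\]
Each $a_s$ is integer valued and strictly increasing.

Call a pair $(s,i)\in[k]\times[m]$ \emph{free} if $1<s<k$, if $2h\leq i\leq m-2h$,
and if $q$ does not divide $i$.
The number of free pairs is at least $(k-2)(1-\frac5q)m$.
For a free pair $(s,i)$, let $M(s,i)$ be the set of monomials $x_{i_1}\cdots x_{i_k}$ such that
$i_s=i$, the indices $i_t$ with $t\notin\{1,s,k\}$ are divisible by $q$, and
\begin{equation}\label{layer}
a_1(i_1)+\cdots+a_k(i_k)=Lm.
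\end{equation}

First, we show that $|M(s,i)|\geq\delta m^{k-2}$, where $\delta>0$ depends only on $k$ and $q$.
Choose multiples $i_2\leq\cdots\leq i_{s-1}$ of $q$ between $h$ and $2h$,
and multiples $i_{s+1}\leq\cdots\leq i_{k-1}$ of $q$ between $m-2h$ and $m-h$.
This can be done in $\Omega(m^{k-3})$ ways.
Write
\[
i_2+\cdots+i_{k-1}=Le-\rho\qquad\mbox{with integers $e$ and } 0\leq\rho<L.
\]
Then $0\leq e\leq km/L+1\leq h/2$.
Choose any positive integer $i_1\leq h/2$ with residue $\rho$ modulo $L$,
which can be done in $\Omega(m)$ ways, and put $i_k=m-e-i_1$.
Then $i_1\leq h$ and $m-h\leq i_k\leq m$, so the indices are in nondecreasing order.
Also $a_1(i_1)+a_k(i_k)=L(m-e)+\rho$, which gives (\ref{layer}).
This proves the estimate.
\medskip

Second, we perturb the functions $a_s$.
Given real numbers $\eta_s(i)$ with $|\eta_s(i)|<\frac12$, the functions
$w_s(i)=a_s(i)+\eta_s(i)$ are increasing.
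Let $U_\eta$ be the weighted order ideal which Proposition \ref{examples} (iii)
associates with $w_1,\dots,w_k$ and $b=Lm$.
For the pairs which are not free, fix once and for all numbers $\eta_s(i)\in(0,\frac1{2k})$
which are linearly independent over $\mathbb Q$.

Let $(s,i)$ be free and let $u=x_{i_1}\cdots x_{i_k}\in M(s,i)$.
None of the pairs $(t,i_t)$ with $t\neq s$ is free.
Hence the number $\theta(u)=\sum_{t\neq s}\eta_t(i_t)$ has been fixed.
It lies in $(0,\frac12)$, and different elements of $M(s,i)$ give different numbers.
By (\ref{layer}),
\[
U_\eta\cap M(s,i)=\{u\in M(s,i):\theta(u)>-\eta_s(i)\}.
\]
This set depends on no free parameter other than $\eta_s(i)$, and it takes
$|M(s,i)|+1$ values as $\eta_s(i)$ ranges over $(-\frac12,\frac12)$.
Consequently the number of distinct sets $U_\eta$ is at least
\[
\prod_{(s,i)\ \mathrm{free}}\big(|M(s,i)|+1\big)\ \geq\ \big(\delta m^{k-2}\big)^{(k-2)(1-5/q)m}.
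\]
Since $q$ can be taken arbitrarily large, the assertion follows.
\end{proof}

\begin{theorem}\label{count}
Fix $d\geq 6$. Then, as $n\to\infty$,
\[
\Big(\big(\lfloor\tfrac d2\rfloor-2\big)^2-o(1)\Big)\,n\log n
\ \leq\ \log N(d,n)\ \leq\ d(d+1)\,n\log n .
\]
\end{theorem}

\begin{proof}
The ideal $\gin(I_\Gamma)$ determines $U(\Gamma)$.
Hence Corollary \ref{termorder} shows that $N(d,n)$ is at least the number of weighted order ideals
in $\aru{n-d-1}$ of degree at most $\lfloor\frac d2\rfloor$.
The lower bound follows from Lemma \ref{many}.

A generic initial ideal does not change when the variables are permuted.
So $N(d,n)$ is at most the number of combinatorial types of simplicial $d$-polytopes with $n$ vertices.
By Goodman and Pollack \cite{GP}, this number is at most $n^{d(d+1)n}$.
\end{proof}

Counting shows that almost all shifted order ideals fail to occur when $d\geq6$,
but it does not exhibit one.
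Note that a nonpolytopal squeezed sphere $S_d(U)$ is not enough for this purpose,
since another sphere with the same generic initial ideal may be polytopal.

\begin{problem}
Find an explicit shifted order ideal of degree at most $\lfloor\frac d2\rfloor$
which is not equal to $U(\Gamma)$ for any simplicial $d$-polytope.
\end{problem}

\section{graded Betti numbers}

For a shifted order ideal $U\subset\aru m$ with $m=n-d-1$, let $I(U)\subset\aru n$ be the
strongly stable ideal generated by the monomials of $\aru m$ outside $U$.
For a monomial $u\neq1$, let $\max(u)$ be the largest index of a variable dividing $u$.
We recall three known facts.

\begin{lemma}\label{known}
\begin{itemize}
\item[(i)] {\rm (\cite{EK})}
If $I$ is strongly stable, then $\beta_{i,i+j}(I)$ is the sum of $\binom{\max(u)-1}{i}$ over the
minimal monomial generators $u$ of $I$ of degree $j$.
\item[(ii)] {\rm (\cite[Theorem 5.3]{M})}
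If $U$ has degree at most $\lfloor\frac d2\rfloor$, then the graded Betti numbers of
$I_{S_d(U)}$ are determined by $n$, $d$ and those of $I(U)$.
\item[(iii)] {\rm (Bayer, see \cite[\S 6.3]{HH})}
Let $A\subset\aru{i+1}$ be a strongly stable set of monomials of one degree, and let $A'$ consist of
the $|A|$ lexicographically largest monomials of this degree in $\aru{i+1}$.
Then $|A'\cap\aru i|\leq|A\cap\aru i|$.
\end{itemize}
\end{lemma}

The next proof uses the piecewise lexicographic sets of \cite{M2,HSV}.
The new point is that they are weighted.

\begin{theorem}\label{betti}
Let $2\leq k\leq\lfloor\frac d2\rfloor$, and let $U\subset\aru m$ be a shifted order ideal of degree
at most $k$ which contains every monomial of degree less than $k$.
Then there is a simplicial $d$-polytope on $[n]$ whose Stanley--Reisner ideal has the same
graded Betti numbers as $I_{S_d(U)}$.
\end{theorem}

\begin{proof}
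We may assume that $m\geq1$.
For $i\in[m]$, let $P_i$ be the set of monomials $u\in\aru i$ of degree $k-1$ with $ux_i\in U$.
A monomial $u$ of a strongly stable ideal is a minimal generator if and only if
$u/x_{\max(u)}$ is not in the ideal.
Hence, among the minimal generators $u$ of $I(U)$ with $\max(u)=i$, there are
$\binom{i+k-2}{k-1}-|P_i|$ of degree $k$, there are $|P_1|+\cdots+|P_i|$ of degree $k+1$,
and there are no others.
By Lemma \ref{known} (i), (ii) and Theorem \ref{polytopal}, it suffices to find a weighted order
ideal which satisfies the same hypotheses as $U$ and gives the same numbers $|P_i|$.

Let $Q_i$ consist of the $|P_i|$ lexicographically smallest monomials of degree $k-1$ in $\aru i$.
Since $U$ is shifted, we have $P_i\subset P_{i+1}$, and the complement of $P_{i+1}$ among the
monomials of degree $k-1$ in $\aru{i+1}$ is strongly stable.
Applying Lemma \ref{known} (iii) to this complement, we obtain
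\[
|Q_{i+1}\cap\aru i|\geq|P_{i+1}\cap\aru i|\geq|P_i|=|Q_i|.
\]
Both $Q_{i+1}\cap\aru i$ and $Q_i$ consist of lexicographically smallest monomials of $\aru i$.
Therefore $Q_i\subset Q_{i+1}$.

Put $w_s(i)=i(m+1)^{k-1-s}$ for $1\leq s<k$, and put
$\lambda(x_{i_1}\cdots x_{i_{k-1}})=\sum_{s<k}w_s(i_s)$.
The function $\lambda$ strictly reverses the lexicographic order.
Let $c_i$ be the minimum of $\lambda$ on $Q_i$, and let $c_i=(m+1)^{k-1}$ if $Q_i$ is empty.
Then $c_1\geq\cdots\geq c_m$, and a monomial $u\in\aru i$ of degree $k-1$ lies in $Q_i$
if and only if $\lambda(u)\geq c_i$.
Apply Proposition \ref{examples} (iii) with $w_k(i)=-c_i$ and $b=-\frac12$.
The monomials of degree $k$ in the resulting weighted order ideal are the $ux_i$ with
$i\in[m]$ and $u\in Q_i$, as required.
\end{proof}

If $k\geq3$ and $n\gg0$, then there are $2^{\Omega(n^{k-1})}$ order ideals as in
Theorem \ref{betti}, so almost none of them come from polytopes.
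Theorem \ref{betti} shows that the graded Betti numbers of $S_d(U)$ cannot detect this.

\end{document}
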